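\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\bdy}{\partial}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\calH}{\mathcal{H}}

\title{Knots with specified geometric limits in any 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tame hyperbolic 3-manifold with one end and infinite volume is known to be a geometric limit of knot complements in its double, and of knot complements in the 3-sphere whenever it embeds there. Explicit knots were available only in the double. We prove that such a manifold is a geometric limit of knot complements in a closed orientable 3-manifold $N$ if and only if it embeds in $N$. In the geometrically finite case we construct the knots from circle packings, in the 3-sphere as elsewhere. For a convex cocompact manifold with any number of ends, we also find the least number of components of links in $N$ whose complements converge to it.
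\end{abstract}

\maketitle

\section{Introduction}

This paper determines which closed 3-manifolds contain knots whose complements approximate a given tame, one-ended hyperbolic 3-manifold $M$ of infinite volume. Two cases were known. Purcell and Souto proved that if $M$ embeds in $S^3$, then it is a geometric limit of knot complements in $S^3$~\cite{PS}. Their argument does not exhibit the knots. Fuchs, Purcell and Stewart gave explicit knots for geometrically finite $M$, using fully augmented links on the conformal boundary~\cite{FPSt}. Those knots lie in the double of $M$, because their hyperbolic structures are made by reflection and so contain a mirror image of $M$.

Our method is to exchange that mirror image for another manifold with the same conformal boundary. The exchange barely affects the geometry elsewhere, and it removes every restriction on the ambient manifold except the obvious one.

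Throughout, $N$ is a closed, connected, orientable 3-manifold. Hyperbolic manifolds are complete and orientable. A tame manifold $M$ is the interior of a compact manifold, denoted $\Mbar$.

\begin{theorem}\label{Thm:Main}
Let $M$ be a tame hyperbolic 3-manifold of infinite volume with $\bdy\Mbar$ connected. Then $M$ is a geometric limit of hyperbolic knot complements in $N$ if and only if $\Mbar$ embeds in $N$.

Moreover, when it embeds, the knots can be chosen concordant to any given knot contained in a ball in $N$.
\end{theorem}

The existence theorems of \cite{PS} and \cite{FPSt} are the cases in which $N$ is $S^3$ or the double $D(\Mbar)$. In $S^3$ the last statement is new, and allows every concordance class.

We deduce Theorem~\ref{Thm:Main} from the convex cocompact case. There a single sequence of diagrams works in many ambient manifolds at once.

\begin{theorem}\label{Thm:Explicit}
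Let $M$ be a non-elementary convex cocompact hyperbolic 3-manifold of infinite volume, and let $\Sigma=\bdy\Mbar$. Construction~\ref{Con:Knots} gives links $K_n\subset\Sigma\times(-1,1)$, with one component for each component of $\Sigma$, that have the following property.

For every compact $B\subset M$ and $\epsilon>0$ there is $n_0$ such that, if $n\geq n_0$ and $\Mbar$ is embedded in any $N$ with irreducible and atoroidal complementary components, then $N-K_n$ is hyperbolic and contains a $(1+\epsilon)$-bilipschitz copy of $B$. Here $K_n$ is placed in a collar of $\Sigma$ in $N$. The number $n_0$ depends neither on $N$ nor on the embedding.
\end{theorem}

By a theorem of Fox~\cite{Fox}, a compact connected submanifold of $S^3$ can be re-embedded so that its complement consists of handlebodies. Theorem~\ref{Thm:Explicit} therefore supplies the explicit knots in $S^3$ that were missing from \cite{PS} and \cite{FPSt}. Section~\ref{Sec:Reduce} extends the construction to geometrically finite $M$ and to arbitrary embeddings. The diagrams and their numbers of twists are explicit, but we do not compute $n_0$.

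Manifolds with several ends are more delicate. Purcell and Souto showed that a manifold with two convex cocompact ends is not a limit of knot complements in $S^3$~\cite{PS}, and Kent and Souto found topological obstructions~\cite{KS}. We obtain an exact answer for convex cocompact manifolds, for every $N$ and every number of link components.

\begin{theorem}\label{Thm:Links}
Let $M$ be a tame hyperbolic 3-manifold of infinite volume without rank two cusps, and let $k\geq1$. If $\Mbar$ embeds in $N$ with at most $k$ complementary components, then $M$ is a geometric limit of complements of hyperbolic links in $N$ with at most $k$ components. If $M$ is convex cocompact, the converse also holds.
\end{theorem}

For example, a quasi-Fuchsian manifold of a closed surface $S$ is a limit of knot complements in $N$ exactly when $S$ embeds in $N$ as a nonseparating surface. This always happens in $S^2\times S^1$, and never in a rational homology sphere. The converse fails for manifolds with degenerate ends, by examples in \cite{PS}.

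The links we use are those of \cite{FPSt}, which rest on Brooks' circle packings~\cite{Brooks}. The idea of gluing two ends with the same conformal boundary along Epstein surfaces, and then correcting the metric by Tian's stability theorem, is due to Kent and Minsky~\cite[Theorem~4]{KM}. They used it, together with Brooks' theorem, to bound skinning maps. Proposition~\ref{Prop:Exchange} adapts their argument to compressible ends and cusped manifolds. For this we rely on Hamenst\"adt and J\"ackel's finite volume version of Tian's theorem, which we cite from the preprint~\cite{HJ}. The converse in Theorem~\ref{Thm:Links} combines the straightening argument of Gromov and Thurston with a negatively curved cone-off, as in work of Mosher and Sageev and of Fujiwara and Manning; see~\cite{FM}.

\section{Background}\label{Sec:Background}

We collect here the results used in the construction. Numbered references to \cite{FPSt} follow its arXiv version. In this section and the next, convex cocompact manifolds are non-elementary and have infinite volume.

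\subsection{Kleinian Groups and Hyperbolisation}

If $M=\HH^3/\Gamma$ is convex cocompact with domain of discontinuity $\Omega$, then $\Mbar=(\HH^3\cup\Omega)/\Gamma$. The conformal boundary $\Sigma=\Omega/\Gamma$ is a closed, possibly disconnected surface. We write $h$ for its hyperbolic metric and for the lift of that metric to $\Omega$.

Let $\overline X$ be a compact, orientable, irreducible, atoroidal 3-manifold whose boundary is nonempty and has all components of genus at least two. By Thurston's hyperbolisation theorem its interior has a convex cocompact structure. By Ahlfors--Bers theory this structure can be chosen to induce any given conformal structure on $\bdy\overline X$. See~\cite{Kap}.

A compact orientable 3-manifold other than a ball is \emph{excellent} if it is irreducible, boundary irreducible, atoroidal and anannular.

\begin{theorem}[Myers \cite{My93,My83}]\label{Thm:Myers}
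Let $Z$ be a compact, connected, orientable 3-manifold.
\begin{enumerate}
\item A nonempty compact proper 1-manifold in $Z$ that meets each sphere in $\bdy Z$ at least twice is homotopic, fixing its endpoints, to one with excellent exterior.
\item If $\bdy Z$ contains no spheres, each knot in $Z$ is concordant in $Z\times[0,1]$ to one with excellent exterior.
\end{enumerate}
\end{theorem}

\subsection{Geometric Convergence}

Hyperbolic manifolds $Y_n$ \emph{converge geometrically} to $M$ if, for each compact $B\subset M$ and each $J>1$, there are $J$-bilipschitz embeddings $B\to Y_n$ for all large $n$. Bilipschitz constants refer to lengths of paths. The embeddings can be chosen so that the pulled back metrics converge smoothly on compact sets~\cite[Section~E.1]{BP}. By a diagonal argument, a limit of limits of link complements is again such a limit.

The \emph{normalised length} of a slope on a cusp is its length on a horospherical torus divided by the square root of the area of that torus.

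\begin{theorem}[Futer--Purcell--Schleimer {\cite[Theorem~1.3]{FPSch}}]\label{Thm:Filling}
For $0<\delta\leq\log3$ and $J>1$ there is an explicit constant $Q(\delta,J)$ with the following property. Let $Y$ be a finite volume hyperbolic 3-manifold, and choose slopes of normalised lengths $\ell_i$ on some of its cusps. If $(\sum_i\ell_i^{-2})^{-1}\geq Q(\delta,J)$, then the Dehn filling along these slopes is hyperbolic, and the $\delta$-thick part of $Y$ has a $J$-bilipschitz embedding into it.
\end{theorem}

\subsection{Epstein Surfaces}

Far from the convex core, the metric on $M$ is determined up to a small error by $h$. The next lemma records this with uniform constants. It follows \cite[Section~2]{KM}, where the boundary is incompressible.

\begin{lemma}\label{Lem:Epstein}
For each $s>0$ there are $t_0,C>0$ with the following property. Let $M$ be convex cocompact, and suppose $(\Sigma,h)$ has systole at least $s$. Then $\Mbar$ has a collar $\Sigma\times[t_0,\infty]$, with $(z,\infty)=z$, in which the lines $\{z\}\times[t_0,\infty)$ are unit speed geodesics orthogonal to the level surfaces. Put $M(T)=M-\Sigma\times(T,\infty)$. For $T\geq t_0+1$:
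\begin{enumerate}
\item $M(T)$ is compact and convex.
\item Let $z$ be a local coordinate, centred at any point of $\Sigma$, in which $h=|dz|^2/(1-|z|^2/4)^2$. Put $z=e^{-T}w$ and $t=T+\tau$. On the box $|w|\leq1$, $-1\leq\tau\leq2$, the metric of $M$ is within $Ce^{-2T}$ in $C^3$ of the hyperbolic metric
\[ g_0=d\tau^2+\tfrac14e^{2\tau}|dw|^2. \]
\item If a round disc in $\Omega$ has $h$-area less than $2\pi e^{-2T}$, then the closed half-space facing it is disjoint from the preimage of $M(T)$ in $\HH^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\HH^3$, let $v_x$ be the visual metric on the sphere at infinity, of area $4\pi$. The Epstein map $E\colon\Omega\times\mathbb R\to\HH^3$ is equivariant, and $t\mapsto E(z,t)$ is a geodesic tending to $z$. The point $E(z,t)$ lies on the horosphere $\{x: v_x(z)=e^{2t}h(z)\}$, and level $t$ is the envelope of these horospheres. The pullback of the hyperbolic metric is
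\begin{equation}\label{Eqn:Epstein}
dt^2+h(A_t\,\cdot\,,A_t\,\cdot\,),\qquad A_t=(\cosh t)I+e^{-t}\Phi .
\end{equation}
Here $\Phi$ is self-adjoint and, up to sign, $h(\Phi\,\cdot\,,\cdot\,)$ is the real part of the Schwarzian derivative $\varphi$ of the uniformising maps of $\Omega$. See \cite[Section~2]{KM} and \cite[Section~2.1]{BBB}.

The Kra--Maskit bound gives $\|\varphi\|_\infty\leq\frac32\coth^2(s/4)$; see \cite[Section~2.4]{BBB}. Since $\varphi$ is holomorphic, the derivatives of $\Phi$ up to order three are also bounded in terms of $s$. Substituting in \eqref{Eqn:Epstein} gives the estimate in (2).

Choose $t_0=t_0(s)$ with $e^{2t_0}>1+2\|\varphi\|_\infty$. By \eqref{Eqn:Epstein}, for $t\geq t_0$ the map $E$ is an immersion and its level surfaces are locally strictly convex. It is injective for large $t$. Let $t_1$ be the infimum of those $t\geq t_0$ for which it is injective on $\Omega\times[t,\infty)$. For $t>t_1$, the preimage of $M(t)$ is connected with locally convex boundary, so it is convex. The intersection $H$ of these preimages is convex. It contains level $t_1$, misses the higher levels, and is supported by every tangent plane to level $t_1$.

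Suppose $E(z,t_1)=E(z',t_1)$. The two tangent planes agree, because each supports both sheets. The outward normals are not opposite, because $H$ does not lie in a plane. So the normals agree, and $z=z'$. Thus $E$ is injective on $\Omega\times[t_1,\infty)$. By compactness of $\Sigma$, it remains injective slightly below $t_1$ unless $t_1=t_0$. This gives the collar and (1).

Finally, let $x$ lie in the preimage of $M(T)$. By convexity, this preimage misses each open horoball $\{y:v_y(z)>e^{2T}h(z)\}$. So $v_x\leq e^{2T}h$ on $\Omega$, and a disc as in (3) has visual area less than $2\pi$ from $x$. From a point of the half-space facing the disc, its visual area is at least $2\pi$.
\end{proof}

\subsection{Almost Hyperbolic Metrics}

\begin{theorem}[Hamenst\"adt--J\"ackel {\cite[Theorem~2]{HJ}}]\label{Thm:HJ}
There are universal constants $\varepsilon_0,C_0>0$ with the following property. Let $(Y,\bar g)$ be a complete, connected, orientable Riemannian 3-manifold of finite volume. Suppose $\bar g$ is hyperbolic outside a compact set $U$, and has injectivity radius at least $1$ at each point of $U$. Suppose also that for some $\varepsilon\leq\varepsilon_0$,
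\[
|\sec+1|\leq\varepsilon,\qquad |\nabla\Ric|\leq1,\qquad \int_U|\Ric+2\bar g|^2\leq\varepsilon^2 .
\]
Then $Y$ has a hyperbolic metric $g$ with $\|g-\bar g\|_{C^2(Y,\bar g)}\leq C_0\varepsilon^{1/2}$.
\end{theorem}

This is the case $\alpha=\delta=\frac12$, $\Lambda=1$, $b=\frac32$, $\eta=3$ of the cited theorem. Its hypothesis (iii) asks for curvature decay in the thin part, where our metric is exactly hyperbolic. Its hypothesis (v) asks that
\[
e^{b\,d(x,Y_{\rm thick})}\int_Ye^{-(2-\delta)d(x,y)}|\Ric+2\bar g|^2(y)\,dy\leq\varepsilon^2
\quad\text{for all }x\in Y.
\]
This holds because $b=2-\delta$ and $U\subset Y_{\rm thick}$.

\subsection{Circle Packings and Fully Augmented Links}\label{Sec:FAL}

Let $P$ be a packing of the conformal boundary of a convex cocompact manifold $M$ by round discs, with triangular interstices. Each interstice lies in a \emph{dual disc}, whose boundary passes through its three corners. Let $G\subset\Sigma$ be the trivalent graph with a vertex in each interstice and an edge through each point of tangency. A \emph{dimer} is a perfect matching of $G$.

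\begin{theorem}[Brooks \cite{Brooks}; see {\cite[Theorem~2.14, Lemma~2.16]{FPSt}}]\label{Thm:Brooks}
Let $M=\HH^3/\Gamma$ be convex cocompact. One can construct quasiconformal maps $\phi_n$ of the sphere, converging uniformly to the identity with dilatations tending to $1$, such that $M_n=\HH^3/\phi_n\Gamma\phi_n^{-1}$ is convex cocompact and its conformal boundary carries a packing $P_n$ with a dimer. The largest spherical diameter $r_n$ of a lifted disc or dual disc of $P_n$ tends to $0$.
\end{theorem}

The cited statement bounds the discs and the interstices. This also bounds the dual discs, since each is covered by an interstice and three discs. The maps $\phi_n$ extend to homeomorphisms $\Mbar\to\Mbar_n$, which we use to identify these manifolds, and which show that $M_n$ converges geometrically to $M$ \cite[Theorem~2.10, Corollary~2.11]{FPSt}.

Deleting from $M$ the open half-spaces that face the discs and dual discs of $P$ leaves the \emph{scooped manifold} $M_P$. Its faces meet at right angles. They are white ideal polygons, from the discs, and black ideal triangles, from the dual discs \cite[Proposition~3.3]{FPSt}.

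Let $M'$ be the mirror image of $M$. Glue $M_P$ to $M'_P$ along the white faces, and call the result $W_P$. Its boundary consists of totally geodesic thrice-punctured spheres, one for each vertex of $G$. Let $V$ be a regular neighbourhood of $G$ in $D(\Mbar)$, and let $\mu_e\subset\bdy V$ be a meridian of the edge $e$. The white faces correspond to the components of $\Sigma-G$, so
\begin{equation}\label{Eqn:W}
W_P\cong D(\Mbar)-\Bigl(\interior V\cup\bigcup_e\mu_e\Bigr).
\end{equation}

A dimer determines a \emph{fully augmented link} $L\subset V$. Run two parallel strands along each edge of the dimer and one strand along every other edge, and join them at the vertices. Encircle each parallel pair by a \emph{crossing circle}, and possibly give the pair a half-twist. Filling a crossing circle along a slope $1/q$ preserves the ambient manifold and adds $q$ full twists to the pair.

\begin{theorem}[{\cite[Theorem~3.11, Lemmas~3.13--3.15 and~3.20]{FPSt}}]\label{Thm:FAL}
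The manifold $D(\Mbar)-L$ has a finite volume hyperbolic metric, obtained by gluing the boundary components of $W_P$ in pairs. The half-twists can be chosen so that, apart from crossing circles, $L$ has one component for each component of $\Sigma$. A filling of a crossing circle that produces a twist region with $c$ crossings has normalised length at least $\sqrt c$.
\end{theorem}

We will need to know where $M(T)$ sits in these identifications. Suppose it lies in the interior of $M_P$. A ray $\{z\}\times[T,\infty)$ starts outside every deleted half-space and crosses each bounding plane at most once. So it meets $M_P$ in an initial segment, which is the whole ray only when $z$ is a point of tangency. Stretching these segments identifies $M_P$ with $\Mbar$ minus the points of tangency. This map fixes $M(T)$ and carries each face into the corresponding disc. Hence the identifications in \eqref{Eqn:W} and Theorem~\ref{Thm:FAL} can be taken to be the identity on $M(T)\cup M'(T)$, with $V$ in the product region between these two pieces.

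\section{Construction}\label{Sec:Construction}

We first show how to exchange one convex core for another inside a finite volume manifold. We then apply this to the mirror image $M'$.

\subsection{Exchanging Cores}

\begin{proposition}\label{Prop:Exchange}
Given $a,s>0$, there are $T_0$ and $C_1$ with the following property. Let $M'$ be convex cocompact, with conformal boundary $(\Sigma,h)$ of area at most $a$ and systole at least $s$. Let $X$ be a disjoint union of convex cocompact manifolds whose conformal boundary is also $(\Sigma,h)$. Let $T\geq T_0$, and let $Y$ be a finite volume hyperbolic 3-manifold containing an isometric copy of $M'(T+2)$. Glue by the identity of $\Sigma\times\{T\}$ to form
\[ Y_X=\bigl(Y-\interior M'(T)\bigr)\cup X(T), \]
and suppose $Y_X$ is connected and orientable.

Then $Y_X$ has a finite volume hyperbolic metric whose restriction to $Y-M'(T+1)$ is $(1+C_1e^{-T/2})$-bilipschitz to the metric of $Y$.
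\end{proposition}

\begin{proof}
All implied constants depend only on $a$ and $s$. The collars of Lemma~\ref{Lem:Epstein} in $X$ and $M'$ combine to give a region $\Sigma\times[T-1,T+2]$ in $Y_X$. Both metrics $g_X$ and $g_{M'}$ are defined there. Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. On $U=\Sigma\times[T,T+1]$ put
\[ \bar g=(1-\chi(t-T))\,g_X+\chi(t-T)\,g_{M'} . \]
Extend $\bar g$ by $g_X$ on $X(T)$, and by the metric of $Y$ on $Y-M'(T+1)$. It is smooth, complete, of finite volume, and hyperbolic outside $U$.

The charts of Lemma~\ref{Lem:Epstein}(2) depend only on $h$. In each of them, $g_X$ and $g_{M'}$ are both within $O(e^{-2T})$ of $g_0$ in $C^3$. The same is then true of $\bar g$. Thus $|\sec+1|$, $|\Ric+2\bar g|$ and $|\nabla\Ric|$ are all $O(e^{-2T})$. The volume of $U$ is $O(e^{2T})$, so
\[ \int_U|\Ric+2\bar g|^2=O(e^{-4T}e^{2T})=O(e^{-2T}). \]

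A loop of length less than $2$ through a point of $U$ stays in $\Sigma\times(T-1,T+2)$, since $|\nabla t|=1$. Its projection to $\Sigma$ has $h$-length $O(e^{-T})$. For large $T$ this is less than $s$, so the loop is null-homotopic. As $\bar g$ is negatively curved, its injectivity radius on $U$ is at least $1$.

Theorem~\ref{Thm:HJ} now applies with $\varepsilon=O(e^{-T})$, and gives the required metric.
\end{proof}

\subsection{Building Link Complements}

For the rest of this section, $M$ is convex cocompact, and $M_n$, $P_n$ and $r_n$ are as in Theorem~\ref{Thm:Brooks}.

\begin{construction}\label{Con:Knots}
Let $L_n\subset\Sigma\times(-1,1)$ be the fully augmented link of $P_n$, with half-twists chosen as in Theorem~\ref{Thm:FAL}. Let $m_n$ be its number of crossing circles. Delete each crossing circle, and add full twists to the two strands it encircled until they form a twist region with at least $m_n^2$ crossings. Call the resulting link $K_n$. It has one component for each component of $\Sigma$.
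\end{construction}

\begin{lemma}\label{Lem:Deep}
The conformal boundaries $(\Sigma,h_n)$ of the $M_n$ have constant area and systole bounded below. There is a constant $c$ such that, for $T_n=\log(1/r_n)-c$ and all large $n$, the set $M_n(T_n+2)$ lies in the interior of $(M_n)_{P_n}$. Moreover, $m_n\to\infty$.
\end{lemma}

\begin{proof}
The first statement follows from Gauss--Bonnet and the bound on the dilatations of the $\phi_n$.

Choose a compact set $F\subset\Omega$ whose translates cover $\Omega$. Let $d>0$ be its spherical distance from the limit set. Every lifted disc or dual disc of $P_n$ has a translate that meets $\phi_n(F)$. For large $n$, this translate is at distance at least $d/2$ from the limit set of $M_n$. There the Schwarz lemma bounds $h_n$ by a fixed multiple of the spherical metric. So every disc and dual disc has $h_n$-area $O(r_n^2)$, and Lemma~\ref{Lem:Epstein}(3) gives the second statement.

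The discs and dual discs cover $\Sigma$ up to a finite set, so their number tends to infinity. There are $2m_n$ dual discs and, by Euler's formula, $m_n+\chi(\Sigma)$ discs. Hence $m_n\to\infty$.
\end{proof}

Write $\Sigma\times(-1,1)$ for the region of $D(\Mbar)$ between $M_n(T_n)$ and $M'_n(T_n)$. Call a link $L$ in this region \emph{adapted to $P_n$} if $D(\Mbar)-L$ has a finite volume hyperbolic metric containing the interior of $W_{P_n}$ isometrically, by an embedding that is the identity on $M_n(T_n)\cup M'_n(T_n)$. By Section~\ref{Sec:FAL}, the link $L_n$ is adapted to $P_n$.

\begin{proposition}\label{Prop:Links}
There are $n_1$ and numbers $J_n=1+O(r_n^{1/2})$ with the following property. Let $n\geq n_1$, let $L$ be adapted to $P_n$, and let $\Mbar\subset N$ have irreducible and atoroidal complementary components. Then $N-L$ is hyperbolic. On the interior of $(M_n)_{P_n}$, and on a neighbourhood of each cusp, its metric is $J_n$-bilipschitz to that of $D(\Mbar)-L$. The numbers $n_1$ and $J_n$ are independent of $L$, $N$ and the embedding.
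\end{proposition}

\begin{proof}
Let $\overline X=N-\interior\Mbar$. Give each of its components the convex cocompact structure that induces the conformal structure of $h_n$ on its boundary, and call the union $X$. By Lemma~\ref{Lem:Deep}, the manifold $Y=D(\Mbar)-L$ contains $M_n'(T_n+2)$ isometrically.

Replacing $M'_n(T_n)$ by $X(T_n)$ turns $D(\Mbar)$ into $\Mbar\cup_\Sigma\overline X=N$, and leaves $L$ in the same position in the collar of $\Sigma$. So $Y_X=N-L$. Apply Proposition~\ref{Prop:Exchange} with $T=T_n$. Its constants are uniform by Lemma~\ref{Lem:Deep}, and $e^{-T_n/2}=O(r_n^{1/2})$. The interior of $(M_n)_{P_n}$ and small cusp neighbourhoods are disjoint from the compact set $M'_n(T_n+1)$, so the bilipschitz estimate applies to them.
\end{proof}

\subsection{Showing Geometric Convergence}

To remove the crossing circles, we check that their filling slopes remain long in $N$.

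\begin{lemma}\label{Lem:Cusp}
Suppose two hyperbolic metrics on a rank two cusp are $J$-bilipschitz. If a slope has normalised lengths $\ell$ and $\ell'$ in these metrics, then $\ell'\geq\ell/J^2$.
\end{lemma}

\begin{proof}
Take a horospherical torus $\mathcal T$ for the first metric, so far out that its diameter $\eta$ is small. Take a horospherical torus $\mathcal T'$ for the second metric that meets $\mathcal T$. Then $\mathcal T$ lies within $J\eta$ of $\mathcal T'$. Projection along the second metric's geodesics to the cusp is therefore a $Je^{O(\eta)}$-Lipschitz homotopy equivalence $\mathcal T\to\mathcal T'$. It is onto, so $\mathcal T'$ has diameter $O(\eta)$. The corresponding projection $\mathcal T'\to\mathcal T$ is then also $Je^{O(\eta)}$-Lipschitz.

The first map bounds the area of $\mathcal T'$ by $J^2e^{O(\eta)}$ times that of $\mathcal T$. The second bounds the length of the slope on $\mathcal T$ by $Je^{O(\eta)}$ times its length on $\mathcal T'$. Let $\eta\to0$.
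\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Explicit}]
Choose a ball $B(p,R)\subset M$ containing $B$, and choose $1<J\leq2$ with $J^3\leq1+\epsilon$. For large $n$, the ball $B(p,R+1)$ has a $J$-bilipschitz embedding in $M_n$. The image stays a bounded distance from the projection of the centre of the ball model of $\HH^3$. Since $r_n\to0$, it lies in the interior of $(M_n)_{P_n}$ for large $n$. By Proposition~\ref{Prop:Links}, the manifold $N-L_n$ is then hyperbolic and contains a $J^2$-bilipschitz copy of $B(p,R+1)$.

Let $\rho\leq1$ be a lower bound for the injectivity radius of $M$ on $B(p,R)$. For $x\in B(p,R)$, the image of $B(x,\rho)$ is simply connected and contains the ball of radius $\rho/4$ about the image of $x$. So the image of $B(p,R)$ lies in the $\delta$-thick part of $N-L_n$, for $\delta=\rho/4$.

We obtain $N-K_n$ by filling the $m_n$ crossing circles. By Theorem~\ref{Thm:FAL}, each slope has normalised length at least $m_n$ in $D(\Mbar)-L_n$. By Lemma~\ref{Lem:Cusp}, its normalised length in $N-L_n$ satisfies $\ell_i\geq m_n/J^2$. Therefore
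\[ \Bigl(\sum_i\ell_i^{-2}\Bigr)^{-1}\geq\frac{m_n}{J^4}, \]
and this exceeds $Q(\delta,J)$ for large $n$. By Theorem~\ref{Thm:Filling}, the manifold $N-K_n$ is hyperbolic and contains a $J^3$-bilipschitz copy of $B$. None of the conditions imposed on $n$ involves $N$ or the embedding.
\end{proof}

\subsection{Prescribing the Concordance Class}

Other adapted links give control of the knot type.

\begin{proposition}\label{Prop:Concordance}
Suppose $\Sigma$ is connected and $\Mbar\subset N$ has irreducible and atoroidal complement. Let $\kappa_0$ be a knot in a ball in $N$. Then $M$ is a geometric limit of complements of hyperbolic knots in $N$ that are concordant to $\kappa_0$.
\end{proposition}

\begin{proof}
Fix $n\geq n_1$. Let $V$ and $\mu_e$ be as in \eqref{Eqn:W} for the packing $P_n$. The curves $\mu_e$ form a pants decomposition of $\bdy V$ and bound disjoint discs $D_e\subset V$. Isotope $\kappa_0$ into a ball in $V$ that misses these discs. By Theorem~\ref{Thm:Myers}(2), it is concordant in $V\times[0,1]$ to a knot $\kappa$ whose exterior in $V$ is excellent.

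This exterior, together with its torus boundary and annuli about the $\mu_e$, is an acylindrical pared manifold. By Thurston's theorem, $V-(\kappa\cup\bigcup\mu_e)$ has a finite volume hyperbolic metric with totally geodesic boundary. The boundary components are thrice-punctured spheres, which are rigid, so they can be glued to those of $W_{P_n}$ by isometries. At each $\mu_e$, choose on both sides the horospherical annulus whose core curve has a given small length. These annuli fit together into a flat torus, so the glued metric is complete. Thus $L=\kappa\cup\bigcup\mu_e$ is adapted to $P_n$. By Proposition~\ref{Prop:Links}, the manifolds $N-L$ are hyperbolic, and they converge to $M$ as $n\to\infty$.

Let $\sigma\colon V\to V$ be the product of the twists along the discs $D_e$. With a suitable choice of signs, filling every $\mu_e$ in $N-L$ along the slope $1/q$ gives $N-\sigma^q(\kappa)$. For fixed $n$, these manifolds converge to $N-L$ as $q\to\infty$, by Theorem~\ref{Thm:Filling}. Since $\sigma$ fixes $\kappa_0$, the map $\sigma^q\times\mathrm{id}$ carries our concordance to a concordance from $\kappa_0$ to $\sigma^q(\kappa)$. A diagonal sequence gives the result.
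\end{proof}

\section{Reducing tame to convex cocompact}\label{Sec:Reduce}

So far $M$ has been convex cocompact, with an irreducible and atoroidal complement in $N$. We now remove both assumptions. The second is handled by attaching 1-handles far out in the ends of $M$. These change the complement drastically, but leave a large part of $M$ untouched.

\begin{proposition}\label{Prop:Reduce}
Let $M$ be a tame hyperbolic 3-manifold of infinite volume without rank two cusps. Suppose $\Mbar\subset N$ has $k$ complementary components. Then there is a compact connected submanifold $M^+\subset N$ such that:
\begin{enumerate}
\item $\bdy M^+$ has $k$ components, and each complementary component of $M^+$ is irreducible and atoroidal;
\item $M$ is a geometric limit of non-elementary convex cocompact manifolds homeomorphic to $\interior M^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the closure of a complementary component of $\Mbar$, with boundary components $S_1,\dots,S_r$. Choose disjoint proper arcs in $Z$: one from $S_1$ to each other $S_i$, and two with both ends on $S_1$. No $S_i$ is a sphere unless $\Mbar$ is a ball, and in that case $r=1$. So Theorem~\ref{Thm:Myers}(1) lets us choose the arcs with excellent exterior in $Z$. This exterior has connected boundary of genus at least two. Do this for every $Z$, and let $M^+$ be the union of $\Mbar$ with regular neighbourhoods of all the arcs. Then (1) holds.

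For (2), we first reduce to the case that $M$ is convex cocompact, now allowing elementary groups. By the strong form of the density theorem \cite[Corollary~12.3]{NS}, see also~\cite{Oh}, the manifold $M$ is both an algebraic and a geometric limit of geometrically finite manifolds. A compact core of $M$ eventually embeds as a compact core of these manifolds, so they are eventually homeomorphic to $M$. By \cite[Theorem~4.1]{FPSt}, each is in turn a geometric limit of homeomorphic, geometrically finite manifolds without rank one cusps. These have no cusps at all, so they are convex cocompact. Among the elementary groups, only $\langle z\mapsto z+1\rangle$ needs approximating, and it is the limit of the groups $\langle z\mapsto(1+1/j)z+1\rangle$.

Now let $M$ be convex cocompact. Choose disjoint small round discs in its conformal boundary, one about each endpoint of our arcs. Delete the half-spaces facing them. For each arc, glue the two corresponding boundary planes by an isometry, so that the result is orientable. By Klein combination~\cite{Maskit}, this gives a convex cocompact hyperbolic manifold. Topologically, it is the interior of $\Mbar$ with a 1-handle attached for each arc, which is $\interior M^+$. It is non-elementary because $\bdy M^+$ has genus at least two. As the discs shrink, each compact subset of $M$ eventually misses the deleted half-spaces, and so embeds isometrically.
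\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and the first part of Theorem~\ref{Thm:Links}]
Suppose $\Mbar$ embeds in $N$ with at most $k$ complementary components. Apply Theorem~\ref{Thm:Explicit} to each of the manifolds in Proposition~\ref{Prop:Reduce}(2), and take a diagonal sequence. This proves the first part of Theorem~\ref{Thm:Links}.

In Theorem~\ref{Thm:Main}, the manifold $M$ has no rank two cusps, since it has one end and infinite volume. The complement of any embedding of $\Mbar$ is connected. So the argument above applies with $k=1$. Using Proposition~\ref{Prop:Concordance} in place of Theorem~\ref{Thm:Explicit} gives the statement about concordance. Conversely, if $M$ is a limit of knot complements in $N$, then a compact core homeomorphic to $\Mbar$ embeds in one of them, and hence in $N$.
\end{proof}

When $M$ is geometrically finite, the density theorem is not needed. The remaining steps are the removal of cusps in \cite{FPSt}, Myers' construction of arcs, Klein combination and Construction~\ref{Con:Knots}. Each is constructive.

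\section{Bounding the number of link components from below}\label{Sec:Converse}

It remains to prove the converse in Theorem~\ref{Thm:Links}. If a complementary component of a large core of $M$ contains no part of the link, we will map $N$ with degree one onto a negatively curved space of large volume. The following lemma rules this out. Let $\calH^d$ denote Hausdorff measure, defined using sums of $d$-th powers of diameters. For $\CAT(\kappa)$ spaces we refer to~\cite{BH}.

\begin{lemma}\label{Lem:Straighten}
There is a constant $C_N$, depending only on $N$, such that every map from $N$ to a compact, connected, locally $\CAT(-1)$ length space is homotopic to a map whose image has $\calH^3$-measure at most $C_N$.
\end{lemma}

\begin{proof}
The universal cover of the target is $\CAT(-1)$, and hence contractible. So two maps that agree on the 1-skeleton of a fixed triangulation of $N$ are homotopic. Homotope the map so that edges go to local geodesics. The boundary of each 2-simplex then lifts to a geodesic triangle. The natural map to this triangle from the boundary of its comparison triangle in $\HH^2$ is 1-Lipschitz. By the Kirszbraun theorem of Lang and Schroeder~\cite{LS}, it extends to a 1-Lipschitz map of the solid comparison triangle, whose area is less than $\pi$. Use these extensions on the 2-skeleton.

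The boundary of each 3-simplex now lifts to a map whose image $A$ has universally bounded $\calH^2$-measure. Extend it by coning along geodesics to a point $p\in A$. It suffices to show that the cone has $\calH^3$-measure at most a universal multiple of $\calH^2(A)$.

Let $E\subset A$ have diameter at most $\eta\leq1$. Fix $x\in E$ and let $y\in E$. Put $\ell=d(p,x)$, $\ell'=d(p,y)$ and $m=\min(\ell,\ell')$. Write $x_u$ and $y_u$ for the points at distance $u$ from $p$ on $[p,x]$ and $[p,y]$. If $\theta$ is the comparison angle at $p$, the hyperbolic law of cosines gives $\sinh m\,\sin(\theta/2)\leq\sinh(\eta/2)$. For $u\leq m$, comparison then gives
\[
d(x_u,y_u)\leq2\sinh u\,\sin(\theta/2)\leq2e^{u-m}\sinh(\eta/2)\leq3\eta e^{u-\ell}.
\]
For $u>m$, the point $y_u$ is within $2\eta$ of $x$. So the cone on $E$ is covered by the closed balls $B(x_u,3\eta e^{u-\ell})$, for $0\leq u\leq\ell$.

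For each integer $j\geq0$, the balls with $j\leq\ell-u\leq j+1$ are covered by at most $2e^j/\eta$ balls of radius $4\eta e^{-j}$. The cubes of the diameters of all these balls sum to at most
\[ \sum_{j\geq0}\frac{2e^j}{\eta}\,(8\eta e^{-j})^3\leq1200\,\eta^2 . \]
Summing over arbitrarily fine covers of $A$ by sets $E$ bounds the $\calH^3$-measure of the cone by $1200\,\calH^2(A)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{Thm:Links}]
Let $M$ be convex cocompact, and a geometric limit of complements of links in $N$ with at most $k$ components. Then $\Mbar$ embeds in $N$. If $M$ is elementary, $\bdy\Mbar$ is connected and we are done. So assume $M$ is non-elementary, and suppose for a contradiction that every embedding of $\Mbar$ has more than $k$ complementary components.

Use the collar of Lemma~\ref{Lem:Epstein}. Fix $t_1\geq t_0+1$ such that $(\Sigma,e^{2t_1}h)$ has systole at least $2\pi$. Each component of this negatively curved surface is then $\CAT(1)$ \cite[II.4.16]{BH}. On $\Sigma\times(t_1,\infty)$ consider the metric
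\[
g_c=dt^2+\sinh^2(t-t_1)\,e^{2t_1}h=dt^2+\tfrac14e^{2t}\bigl(1-e^{2t_1-2t}\bigr)^2h .
\]
The completion of each component is the hyperbolic cone on a $\CAT(1)$ space, so it is $\CAT(-1)$ by Berestovskii's theorem \cite[II.3.14]{BH}.

In the charts of Lemma~\ref{Lem:Epstein}(2), both $g_c$ and the metric $g_M$ of $M$ are within $O(e^{-2T})$ of $g_0$ in $C^3$. Fix $T>t_1+1$ so large that the interpolation from $g_c$ to $g_M$ over $\Sigma\times[T,T+1]$, using the function $\chi$ as before, has curvature at most $-1/4$.

Now let $T'>T+2$. By geometric convergence, there are a link $L\subset N$ with at most $k$ components and an embedding $f\colon M(T')\to N-L$ that pulls back the hyperbolic metric to a metric as close to $g_M$ in $C^2$ as we wish. By assumption, some component $Z$ of $N-\interior f(M(T'))$ is disjoint from $L$. Its boundary is $f(S\times\{T'\})$, for a nonempty union $S$ of components of $\Sigma$. Put
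\[ W=Z\cup f(S\times[t_1,T']), \]
a compact connected submanifold of $N-L$. Let $\widehat W$ be the quotient of $N$ obtained by collapsing $N-\interior W$ to a single point $*$.

We put a metric on $\widehat W$. Use $g_c$ on $S\times(t_1,T]$. Interpolate from $g_c$ to $g_M$ on $S\times[T,T+1]$, and from $g_M$ to the metric of $N-L$ on $S\times[T+1,T+2]$. Use the metric of $N-L$ on the rest of $W$. If $f$ is close enough to an isometry, the curvature is at most $-1/4$ away from $*$. Near $*$, the space is a union of $\CAT(-1)$ cones joined at their vertices, and so is $\CAT(-1)$. After halving all lengths, $\widehat W$ is a compact, locally $\CAT(-1)$ length space. It contains a uniformly bilipschitz copy of $S\times[T+2,T']\subset M$. Hence $\calH^3(\widehat W)\to\infty$ as $T'\to\infty$, whatever the choices of $L$, $f$ and $Z$.

For every $y\in\widehat W-\{*\}$, the quotient map $N\to\widehat W$ sends the fundamental class to a generator of $H_3(\widehat W,\widehat W-\{y\})\cong\mathbb Z$. So the image of any homotopic map contains $\widehat W-\{*\}$. Lemma~\ref{Lem:Straighten} gives $\calH^3(\widehat W)\leq C_N$, which is a contradiction for large $T'$.
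\end{proof}

\end{document}
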